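\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\newtheorem{ese}[Def]{Examples}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}

\newcommand{\bo}{\mathbf}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\P}{{\mathcal P}}
\renewcommand{\S}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\Flat}{\operatorname{Flat}}
\newcommand{\Ext}{\operatorname{Ext}}
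\newcommand{\Kos}{\operatorname{Kos}}

\title{Flat and filtered colimits over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kelly asked whether every flat enriched presheaf is a filtered colimit of representables. Lack and Tendas gave sufficient conditions on the base $\V$ for this to hold, either exactly or up to Cauchy completion. Working over any $\V$ which is locally $\alpha$-presentable as a closed category, we:
\begin{enumerate}
\item show that $\alpha$-flat colimits are generated by $\alpha$-filtered colimits together with an explicit family of weights, the \emph{telescopes};
\item give necessary and sufficient conditions on $\V$ for Kelly's question to have a positive answer;
\item prove that $\alpha$-accessibility implies conical $\alpha$-accessibility exactly when the answer is positive up to Cauchy completion, and decide when this happens for cartesian closed bases and for abelian bases generated by dualizable objects;
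\item deduce that flat colimits in DG-categories are generated by filtered and absolute ones, although an $\alpha$-accessible DG-category need not be conically $\alpha$-accessible.
\end{enumerate}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A presheaf of sets is flat precisely when it is a filtered colimit of representables, and much of the theory of accessible categories rests on this fact. Over a base of enrichment $\V$, locally $\alpha$-presentable as a closed category, the two sides of the statement come apart. A weight $M\colon\C^{op}\to\V$ is \emph{$\alpha$-flat} if $M*-\colon[\C,\V]\to\V$ preserves $\alpha$-small weighted limits \cite{Kel82}. Conical $\alpha$-filtered colimits are $\alpha$-flat, but so are all absolute colimits, such as finite direct sums when $\V=\bo{Ab}$. There are accordingly two notions of accessibility. A $\V$-category is \emph{$\alpha$-accessible} if it is the free cocompletion of a small one under $\alpha$-flat colimits \cite{BQR98}, and \emph{conically $\alpha$-accessible} if the same holds with $\alpha$-filtered colimits.

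To compare them, consider the following properties of $\V$ and $\alpha$, each of which implies the next.
\begin{enumerate}
\item[(K1)] Every $\alpha$-flat weight is an $\alpha$-filtered colimit of representables.
\item[(K2)] Every $\alpha$-flat weight is an $\alpha$-filtered colimit of Cauchy weights.
\item[(K3)] Every $\alpha$-flat weight lies in the closure of the representables under $\alpha$-filtered and absolute colimits.
\end{enumerate}
Whether (K1) holds is a question raised by Kelly in 1982; see \cite[Section~1]{LT22}. The main results known are those of Lack and Tendas \cite{LT22}. They prove (K1) under two conditions on the unit $I$:
\begin{enumerate}
\item[(a)] whenever a family $(X_j\to A)_j$ is jointly a regular epimorphism, each map $I\to A$ lifts to some $X_j$;
\item[(b)] each map $I\to X\otimes X'$ is the tensor product of maps $I\to X$ and $I\to X'$.
\end{enumerate}
They also prove (K2) for their locally dualizable bases, and show that (K3) fails for $G$-sets when $G$ is a non-trivial finite group. They regard the general problem as probably out of reach, and leave three specific matters open: the case of a general Grothendieck topos; whether (K3) holds for the category $\bo{DGAb}$ of chain complexes; and whether $\alpha$-accessibility implies conical $\alpha$-accessibility. On the last point, they later showed that it implies conical $\beta$-accessibility for every $\beta$ sharply greater than $\alpha$ \cite{LT23}.

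\emph{In this paper we describe the $\alpha$-flat colimits over every base, and determine exactly which bases satisfy} (K1).

In Section~\ref{sec:tel} we attach an $\alpha$-flat weight, called a \emph{telescope}, to any $\alpha$-sequence of pointed objects of $\V$ equipped with covers by tensor products. We prove that telescopes and $\alpha$-filtered colimits generate all $\alpha$-flat colimits (Theorem~\ref{structure}). Each of (K1), (K2) and (K3) can therefore be tested on telescopes.

In Section~\ref{sec:K1} we show that (K1) is equivalent to asymptotic forms of (a) and (b), in which one is allowed to tensor together a sequence of instances before solving one of them (Theorem~\ref{kelly}). When the unit is terminal these reduce to (a) and (b). In general neither (a) nor (b) is necessary, and the answer depends on $\alpha$.

In Section~\ref{sec:acc} we prove that (K2) holds if and only if every $\alpha$-accessible $\V$-category is conically $\alpha$-accessible (Theorem~\ref{accessibility}), and that (K1) holds if and only if the two notions coincide.

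In Section~\ref{sec:cart} we characterize (K2) for cartesian closed bases. A non-trivial Grothendieck topos satisfies (K1) if and only if it is local, and (K2) if and only if its terminal object is projective. If the terminal object is connected or finitely presentable, then (K3) is equivalent to (K2) (Theorem~\ref{topos}).

In Section~\ref{sec:dual} we consider bases generated by dualizable objects. We prove (K3) when the generators are projective, which covers all the bases of \cite[Sections~4 and~6]{LT22}. In the abelian case we characterize (K2) for every $\alpha$; for $\alpha=\aleph_0$ it holds if and only if $I$ is compact in the derived category (Theorem~\ref{abelian}). It follows that $\bo{DGAb}$ satisfies (K3) but not (K2).

The results on (K2) and (K3) are less complete than that on (K1). Over an arbitrary base our tests for them still refer to Cauchy weights, although only on the domains of telescopes, and we turn them into intrinsic conditions only for the classes just listed.

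Several ideas come from elsewhere. The use of chains of nuclear maps is borrowed from the theory of nuclear objects of Clausen and Scholze \cite[Lecture~XIII]{CS20}; see also \cite{Efi25}. Telescopes generalize the $G$-set example of \cite[Section~5]{LT22}, and conditions on sequences like ours go back to the $T$-nilpotence of Bass \cite{Bas60}. In the abelian setting, Bak \cite{Bak16} identified the filtered colimits of dualizable modules over a monoid as the ``semi-flat'' ones, extending work of Christensen and Holm \cite{CH15}. That a complex of flat modules need not be a filtered colimit of perfect complexes follows from \cite{CH15}, as noted in \cite[Section~10]{Pos23}.

\section{Background notions}

Throughout, $\alpha$ is a regular cardinal and $\V=(\V_0,\otimes,I)$ is symmetric monoidal closed and locally $\alpha$-presentable as a closed category. Thus $\V_0$ is locally $\alpha$-presentable, and its $\alpha$-presentable objects include $I$ and are closed under $\otimes$. We write $0$ and $1$ for the initial and terminal objects; $0$ is not assumed to be strict. A \emph{point} of $A\in\V$ is a map $I\to A$. Filtered colimits are always conical.

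All $\V$-categories are taken to be non-empty. This discards a single degenerate case: the weight on the empty $\V$-category is flat when $\V$ has a zero object, and it is not a filtered colimit of representables. Similarly the families in (a) are non-empty, as they must be for pointed sets to be an example.

For small $\C$ we write $\P\C=[\C^{op},\V]$, with homs $[M,N]$, copowers $X\otimes M$, and Yoneda embedding $Y$. A $\V$-functor $K\colon\C\to\D$ induces $K_!\colon\P\C\to\P\D$, left adjoint to restriction. We call a presheaf $\alpha$-presentable if it is so in $(\P\C)_0$. Composition is written as a map $\C(a,b)\otimes\C(b,c)\to\C(a,c)$.

\begin{Def}
For $P,M\in\P\C$ put
$$\langle P,M\rangle:=\int^{c\in\C}[P,Yc]\otimes[Yc,M]\cong M*[P,Y-],$$
and let $\theta_{P,M}\colon\langle P,M\rangle\to[P,M]$ be induced by composition. A morphism $P\to M$ is \emph{nuclear} if, as a point of $[P,M]$, it lifts along $\theta_{P,M}$.
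\end{Def}

Any composite with a nuclear factor is nuclear. We use the following known facts.

\begin{prop}\label{facts}$ $
\begin{enumerate}
\item \cite{Kel82} The category $(\P\C)_0$ is locally $\alpha$-presentable. Its $\alpha$-presentable objects $P$ form the closure of the representables under $\alpha$-small weighted colimits, and for these $[P,-]$ preserves $\alpha$-filtered colimits.
\item \cite{Kel82,BQR98} The full subcategory $\Flat_\alpha(\C)\subseteq\P\C$ of $\alpha$-flat weights contains the representables and is closed under $\alpha$-flat colimits. Up to equivalence, the $\Flat_\alpha(\C)$ are exactly the $\alpha$-accessible $\V$-categories.
\item \cite{Str83,KS05} A weight $W$ is Cauchy, or absolute, if it satisfies the following equivalent conditions: $W$ is $\beta$-flat for all $\beta$; $[W,-]$ is cocontinuous; $\theta_{W,W}$ is invertible; $W$ is a left adjoint module.
\item \cite[Lemma~2.7]{LT22} The functor $K_!$ preserves $\alpha$-flat weights, and reflects them if $K$ is fully faithful. Hence the same holds for Cauchy weights.
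\end{enumerate}
\end{prop}

\begin{obs}\label{saturation}
For a fixed diagram $H$, the colimit $M*H$ is cocontinuous in $M$ \cite[Section~3.3]{KelBook}. So if the $\alpha$-flat weights lie in the closure of the representables under a class $\Phi$ of $\alpha$-flat colimits, then the existence of $\Phi$-colimits is equivalent to that of $\alpha$-flat colimits, and likewise for preservation. In particular, under (K3) a $\V$-category has $\alpha$-flat colimits as soon as it is Cauchy complete and has $\alpha$-filtered colimits, and a $\V$-functor out of it preserves the former as soon as it preserves the latter.
\end{obs}

The next lemma is standard; see \cite{CB94} for the additive version.

\begin{lema}\label{factor}
Let $\S$ be a class of $\alpha$-presentable presheaves on $\C$. Then $M$ is an $\alpha$-filtered colimit of objects of $\S$ if and only if each map from an $\alpha$-presentable presheaf to $M$ factors through an object of $\S$.
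\end{lema}
\begin{proof}
Necessity is clear. Conversely, each object of the $\alpha$-filtered category of $\alpha$-presentables over $M$ maps into the full subcategory $\S/M$. So this subcategory is $\alpha$-filtered and final.
\end{proof}

Call a chain $(P_i)_{i<\alpha}$ in $(\P\C)_0$ \emph{nuclear} if every $P_i\to P_{i+1}$ is nuclear. No continuity at limit ordinals is required.

\begin{lema}\label{nuclear}
Let $M$ be $\alpha$-flat.
\begin{enumerate}
\item If $P$ is $\alpha$-presentable then $\theta_{P,M}$ is invertible. In particular, if $M$ is itself $\alpha$-presentable then it is Cauchy.
\item Write $M\cong\colim_{\lambda\in\Lambda}P_\lambda$, with $\Lambda$ an $\alpha$-directed poset and each $P_\lambda$ $\alpha$-presentable. For any family $(\lambda_i)_{i<\alpha}$ in $\Lambda$ there is a monotone $\sigma\colon\alpha\to\Lambda$, with $\sigma(i)\geq\lambda_i$, for which $(P_{\sigma(i)})_i$ is a nuclear chain.
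\end{enumerate}
\end{lema}
\begin{proof}
(1) The map is invertible for representable $P$, and both sides send $\alpha$-small colimits in $P$ to limits.

(2) By (1) the coprojection $P_\lambda\to M$ is nuclear. Since $\langle P_\lambda,M\rangle\cong\colim_\mu\langle P_\lambda,P_\mu\rangle$ and $I$ is $\alpha$-presentable, it factors through a nuclear map $P_\lambda\to P_\mu$. After enlarging $\mu$ we may assume that this is the transition map. Now choose $\sigma(i)$ recursively, above $\lambda_i$ and above such a $\mu$ for each earlier $\sigma(i')$.
\end{proof}

In particular, every map from an $\alpha$-presentable presheaf to an $\alpha$-flat $M$ factors through the first term of a nuclear chain over $M$.

\section{Flat equals filtered plus telescopes}\label{sec:tel}

In this section we construct the telescopes and show that they account for all flat colimits. No further assumption is made on $\V$.

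Let $(x_i\colon I\to A_i)_{i<\alpha}$ be pointed objects. For an interval $S\subseteq\alpha$, let $A_S$ be the colimit of the tensor products $\bigotimes_{i\in S'}A_i$ over the finite subsets $S'\subseteq S$, along the maps which insert the points $x_i$. This has a point $x_S$. We have $A_\emptyset=I$, and $A_S\otimes A_{S'}\cong A_{S\cup S'}$ for consecutive intervals. We abbreviate $A_{[0,k)}$ and $A_{(k,\alpha)}$ to $A_{<k}$ and $A_{>k}$.

\begin{Def}
A \emph{cover} of $A\in\V$ is a non-empty family $(X_j\to A)_j$ for which $\sum_jX_j\to A$ is a regular epimorphism. A \emph{telescope datum} consists of pointed objects $(A_i,x_i)_{i<\alpha}$ together with, for each $i$, a cover of the form
$$(q_{ij}\colon X_{ij}\otimes X'_{ij}\longrightarrow A_i)_{j\in J_i}.$$
\end{Def}

A datum determines a $\V$-category $\D$ with objects $s_i$ and $t_{ij}$, for $i<\alpha$ and $j\in J_i$. Its homs are
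\begin{align*}
\D(s_i,s_k)&=A_{[i,k)}, & \D(s_i,t_{kl})&=A_{[i,k)}\otimes X_{kl} &&(i\leq k),\\
\D(t_{ij},s_k)&=X'_{ij}\otimes A_{(i,k)}, & \D(t_{ij},t_{kl})&=X'_{ij}\otimes A_{(i,k)}\otimes X_{kl} &&(i<k),
\end{align*}
together with $\D(t_{ij},t_{ij})=I$; all other homs are $0$. Composition at $s_k$ is concatenation, and composition at $t_{kl}$ is concatenation followed by $q_{kl}$. This is associative because the maps $q$ involved act on distinct tensor factors. The points $x_{[i,k)}$ make $(s_i)_{i<\alpha}$ a chain in $\D_0$.

\begin{Def}
Let $J\colon\T\hookrightarrow\D$ be the full subcategory on the objects $t_{ij}$. The \emph{telescope} of the datum is the restriction $F\colon\T^{op}\to\V$ of $\colim_iYs_i$. We also put $H:=\D(s_0,J-)\colon\T\to\V$. Explicitly,
$$F(t_{kj})=X'_{kj}\otimes A_{>k},\qquad H(t_{kj})=A_{<k}\otimes X_{kj}.$$
\end{Def}

\begin{es}
Let $\V$ be the category of $G$-sets and $\alpha=\aleph_0$. Cover each $A_i=1$ by $G\times1\to1$. The resulting telescope is the weight of \cite[Section~5]{LT22}.
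\end{es}

\begin{lema}\label{pushout}
Let $q\colon B\to A$ and $q'\colon B'\to A'$ be regular epimorphisms. A map $B\otimes B'\to Z$ which factors through both $q\otimes1$ and $1\otimes q'$ factors through $q\otimes q'$.
\end{lema}
\begin{proof}
Its transpose $B\to[B',Z]$ factors through both $q$ and the monomorphism $[q',Z]$. These are orthogonal, so we obtain a map $A\to[A',Z]$.
\end{proof}

\begin{prop}\label{telflat}
The counit $J_!F\to\colim_iYs_i$ is invertible. Hence $F$ is $\alpha$-flat and $F*H\cong A_{<\alpha}$.
\end{prop}
\begin{proof}
The counit is invertible at objects of $\T$, so consider $s_m$. Put $B_k=\sum_jX_{kj}\otimes X'_{kj}$, with regular epimorphism $q_k\colon B_k\to A_k$. By the coend formula, a map $(J_!F)(s_m)\to Z$ is a family
$$g_k\colon A_{[m,k)}\otimes B_k\otimes A_{>k}\longrightarrow Z\qquad(m\leq k<\alpha)$$
such that, for $k<l$, the two induced maps out of $A_{[m,k)}\otimes B_k\otimes A_{(k,l)}\otimes B_l\otimes A_{>l}$ agree. By Lemma~\ref{pushout} there is then a map $g_{kl}\colon A_{[m,\alpha)}\to Z$ with $g_k=g_{kl}(1\otimes q_k\otimes1)$ and $g_l=g_{kl}(1\otimes q_l\otimes1)$. As the maps $1\otimes q_k\otimes1$ are epimorphisms, $g_{kl}$ is determined by either one of its indices, and so is independent of both. Thus $(J_!F)(s_m)\cong A_{[m,\alpha)}$, which is $\colim_i\D(s_m,s_i)$.

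So $J_!F$ is an $\alpha$-filtered colimit of representables, and $F$ is $\alpha$-flat by Proposition~\ref{facts}(4). Finally $F*H=(J_!F)(s_0)$.
\end{proof}

\begin{prop}\label{realize}
Let $(P_i)_{i<\alpha}$ be a nuclear chain in $\P\C$. There are a telescope datum, a $\V$-functor $K\colon\T\to\C$, and a cocontinuous $\V$-functor $\P\D\to\P\C$ which sends the chain $(Ys_i)$ to $(P_i)$ and whose composite with $J_!$ is $K_!$. In particular $\colim_iP_i\cong K_!F$.
\end{prop}
\begin{proof}
Let $A_i=\langle P_i,P_{i+1}\rangle$, pointed by a lifting $x_i$ of the transition map. Cover it by the coprojections of the coend, so that $J_i$ is the set of objects of $\C$, with $X_{ic}=[P_i,Yc]$ and $X'_{ic}=[Yc,P_{i+1}]$.

For finite $S'\subseteq[i,k)$, composing the maps $\theta\colon A_l\to[P_l,P_{l+1}]$ for $l\in S'$, with transition maps in the gaps, gives $\bigotimes_{l\in S'}A_l\to[P_i,P_k]$. These maps are compatible with inserting the $x_l$, and so induce $A_{[i,k)}\to[P_i,P_k]$. Composing further with $X'_{ic}$ on the left or $X_{kc}$ on the right defines $K^+\colon\D\to\P\C$ on the remaining homs, where $K^+s_i=P_i$ and $K^+t_{ic}=Yc$. This is a $\V$-functor because $\theta q_{ic}$ is composition at $Yc$. We have $K^+J=YK$ for some $K$, and $-*K^+$ is the required cocontinuous functor. The last claim follows from Proposition~\ref{telflat}.
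\end{proof}

\begin{teo}\label{structure}
A weight $M\colon\C^{op}\to\V$ is $\alpha$-flat if and only if it is an $\alpha^+$-filtered colimit of weights $K_!F$, where $F$ is a telescope and $K\colon\T\to\C$. A $\V$-category has $\alpha$-flat colimits if and only if it has $\alpha$-filtered colimits and colimits weighted by telescopes. A $\V$-functor out of such a $\V$-category preserves $\alpha$-flat colimits if and only if it preserves these two kinds.
\end{teo}
\begin{proof}
Such colimits are $\alpha$-flat by Propositions~\ref{telflat} and~\ref{facts}. Conversely, write an $\alpha$-flat $M$ as in Lemma~\ref{nuclear}(2), and consider the down-sets in $\Lambda$ generated by those $\sigma$ which give nuclear chains. By that lemma these form an $\alpha^+$-directed family with union $\Lambda$. So $M$ is the $\alpha^+$-directed colimit of the colimits over these down-sets. Each of the latter is $\colim_iP_{\sigma(i)}$, which has the form $K_!F\cong F*YK$ by Proposition~\ref{realize}. The rest follows from Remark~\ref{saturation}.
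\end{proof}

\begin{Def}
A telescope datum \emph{splits through} $W\in\P\T$ if there are a morphism $w\colon W\to F$ and a point of $W*H$ which is sent by $w*H$ to $x_{<\alpha}$.
\end{Def}

Equivalently, the coprojection $Ys_0\to J_!F$ factors through $J_!w$.

\begin{cor}\label{test}$ $
\begin{enumerate}
\item \emph{(K1)} holds if and only if every telescope datum splits through a representable.
\item \emph{(K2)} holds if and only if every telescope datum splits through a Cauchy weight.
\item \emph{(K3)} holds if and only if every telescope lies in the closure of the representables under $\alpha$-filtered and absolute colimits.
\end{enumerate}
\end{cor}
\begin{proof}
If $F$ is an $\alpha$-filtered colimit of weights $W_\lambda$, then $x_{<\alpha}$ lifts to some $W_\lambda*H$, since $I$ is $\alpha$-presentable. This gives necessity in (1) and (2).

For sufficiency, let $P\to M$ be a map from an $\alpha$-presentable to an $\alpha$-flat weight, and factor it through the first term of a nuclear chain $(P_i)$ over $M$. If the datum of Proposition~\ref{realize} splits through $W$, then $P_0\to\colim_iP_i$ factors through $K_!W$, which is representable or Cauchy if $W$ is. Now apply Lemma~\ref{factor}.

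Part (3) follows from Theorem~\ref{structure}, since $K_!$ preserves colimits and representables.
\end{proof}

\section{When flat equals filtered}\label{sec:K1}

We can now answer Kelly's question. Consider the following conditions on $\V$.
\begin{enumerate}
\item[(a$_\alpha$)] Given pointed objects $(A_i,x_i)_{i<\alpha}$ with covers $(X_{ij}\to A_i)_j$, there exist $k$ and $j$ such that $x_{<\alpha}$ lifts along
$$A_{<k}\otimes X_{kj}\otimes A_{>k}\longrightarrow A_{<\alpha}.$$
\item[(b$_\alpha$)] Given points $x_i\colon I\to A_i=X_i\otimes X'_i$ for $i<\alpha$, there exist $k$ and points
$$a\colon I\to A_{<k}\otimes X_k,\qquad b\colon I\to X'_k\otimes A_{>k}$$
with $a\otimes b=x_{<\alpha}$.
\end{enumerate}
Conditions (a) and (b) imply these, with $k=0$.

\begin{teo}\label{kelly}
Every $\alpha$-flat weight is an $\alpha$-filtered colimit of representables if and only if $\V$ satisfies \emph{(a$_\alpha$)} and \emph{(b$_\alpha$)}.
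\end{teo}
\begin{proof}
By the Yoneda lemma, a splitting of a datum through $Yt_{kj}$ is a pair of points
\begin{equation}\label{split}
a\colon I\to A_{<k}\otimes X_{kj},\quad b\colon I\to X'_{kj}\otimes A_{>k}\quad\text{with}\quad(1\otimes q_{kj}\otimes1)(a\otimes b)=x_{<\alpha}.
\end{equation}
By Corollary~\ref{test}, (K1) says that such a pair always exists. Taking all $X'_{ij}=I$ gives (a$_\alpha$), and taking the covers to be identities gives (b$_\alpha$).

Conversely assume both conditions, and consider any datum. For $m<\alpha$, apply (a$_\alpha$) to the part of the datum indexed by $[m,\alpha)$. Since $I$ is $\alpha$-presentable, we find $m\leq k<m'<\alpha$ and $j\in J_k$ such that $x_{[m,m')}$ lifts to a point of
$$(A_{[m,k)}\otimes X_{kj})\otimes(X'_{kj}\otimes A_{(k,m')}).$$
Repeating this, and taking suprema at limit stages, we divide $\alpha$ into consecutive intervals $S_\beta$ for $\beta<\alpha$. Each comes with a point $z_\beta\colon I\to Z_\beta\otimes Z'_\beta$ of the displayed form, lying over $x_{S_\beta}$. Apply (b$_\alpha$) to $(z_\beta)_{\beta<\alpha}$; suppose that it gives a splitting at $\gamma$. Pushing the two resulting points forward along the pointed maps $Z_\beta\otimes Z'_\beta\to A_{S_\beta}$, for $\beta\neq\gamma$, gives a pair as in \eqref{split}.
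\end{proof}

\begin{cor}\label{semicartesian}
If $I$ is terminal, then \emph{(K1)} holds if and only if \emph{(a)} and \emph{(b)} hold.
\end{cor}
\begin{proof}
Apply (a$_\alpha$) and (b$_\alpha$) to constant sequences, and compose with the unique maps $A_{<k}\to I$ and $A_{>k}\to I$.
\end{proof}

The next two examples show that the conditions of Theorem~\ref{kelly} cannot be simplified in this way in general. In both, $\V$ is a commutative quantale which is locally finitely presentable as a closed category. Covers are then joins, and $A_S$ is the join of the finite products.

\begin{es}
Let $\V=\{0,I,u,v,\top\}$, with $I,u,v$ pairwise incomparable, with $0$ absorbing, and with any product of two of $u,v,\top$ equal to $\top$. Condition (a) fails since $I\leq u\vee v$, and (b) fails since $I\leq u\otimes u$.

Nonetheless (K1) holds for all $\alpha$. In any datum, each $A_i$ is $I$ or $\top$. If some $A_k$ is $I$, then $X_{kj}=X'_{kj}=I$ for some $j$, and \eqref{split} can be solved. Otherwise take $k=1$ and any $j$ with $X_{1j}\otimes X'_{1j}\neq0$; both objects in \eqref{split} are then $\top$.
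\end{es}

\begin{es}
Fix an infinite cardinal $\lambda$. Let $L$ consist of a unit $e$, of rank $-1$, and elements $u_\gamma,w_\gamma$ of rank $\gamma$ for each $\gamma<\lambda$. The product of two elements of different ranks is the one of larger rank, and the product of two elements of rank $\gamma\geq0$ is $w_\gamma$. Put $y\leq w_\gamma$ whenever $y$ has rank at most $\gamma$, with no other strict inequalities. This makes $L$ an ordered commutative monoid. Let $\V$ be its quantale of down-sets, whose unit is $\{e\}$. Then (a) holds, and \emph{(K1) holds if and only if $\alpha>\lambda$}.

Indeed, if $\alpha\leq\lambda$, take $X_i=X'_i=\{u_i\}$. Then $A_{<k}\otimes X_k=\{u_k\}$ has no point, so (b$_\alpha$) fails. If $\alpha>\lambda$, choose for each $i$ elements $y\in X_i$ and $y'\in X'_i$ with $e\leq yy'$. Some pair $(y,y')$ is chosen for three indices, and we take $k$ to be the middle one. Since $e\leq(yy')y$ and $e\leq y'(yy')$, this proves (b$_\alpha$).
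\end{es}

\section{When accessible implies conically accessible}\label{sec:acc}

An object of $\Flat_\alpha(\C)$ can be conically $\alpha$-presentable there without being Cauchy. So it is not obvious that conical $\alpha$-accessibility says anything about (K2). The idea of this section is to enlarge $\C$ until there are enough flat weights to detect presentability in $\P\C$.

We begin with a lemma which is immediate when $0$ is strict or terminal. Call a full subcategory $\U$ of a small $\V$-category $\E$ \emph{upper} if $\E(u,d)=0$ for all $u\in\U$ and $d\notin\U$.

\begin{lema}\label{vanish}
Let $\U\subseteq\E$ be upper, let $N\in\P\E$ be $\alpha$-flat, and suppose that there is a morphism $\varphi\colon N|_\U\to0$ in $\P\U$. Then $\varphi$ is the only such morphism, and $N|_\U*1\cong0$, where $1\colon\U\to\V$ is the terminal $\V$-functor.
\end{lema}
\begin{proof}
Let $Z\colon\E\to\V$ be $1$ on $\U$ and $0$ elsewhere, and put $\Theta=N*Z\cong N|_\U*1$. Then $\varphi$ induces a map $\Theta\to0$. The composite $e\colon\Theta\to0\to\Theta$ fixes every map into $\Theta$ which factors through $0$.

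Let $f\colon P\to N$ with $P$ $\alpha$-presentable. Since $f$ is nuclear, $f*Z$ factors through the map $(P*Z)\otimes\langle P,N\rangle\to\Theta$ with components
$$(P*Z)\otimes[P,Yd]\otimes Nd\longrightarrow Zd\otimes Nd\longrightarrow\Theta.$$
Each map $(P*Z)\otimes[P,Yd]\to Zd$ factors through $0$. This is trivial for $d\notin\U$; for $d\in\U$ it holds because $Zd$ is terminal and $P*Z$ admits a map to $0$. Hence $e$ fixes $f*Z$. The maps $f*Z$ are jointly epimorphic, so $e=1$ and $\Theta\cong0$.

Finally, $\varphi_u$ is the composite $Nu\cong I\otimes Nu\to1\otimes Nu\to\Theta\to0$, and there is only one map $\Theta\to0$.
\end{proof}

\begin{lema}\label{reflect}
In the situation of Lemma~\ref{vanish}, let $j\colon\C\hookrightarrow\E$ be the complement of $\U$. There are an $\alpha$-flat $L\in\P\C$ and a map $N\to j_!L$ which induces bijections
$$(\P\C)_0(L,X)\cong(\P\E)_0(N,j_!X).$$
\end{lema}
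\begin{proof}
Note that $j_!$ is extension by $0$. Let $k\colon\U\to\E$ be the inclusion, and form the pushout of the counit $k_!(N|_\U)\to N$ along $k_!\varphi\colon k_!(N|_\U)\to0$. It vanishes on $\U$, so it has the form $j_!L$. Maps $L\to X$ correspond to those maps $N\to j_!X$ which restrict to $\varphi$ on $\U$, and by Lemma~\ref{vanish} this last condition is automatic.

For $G\colon\C\to\V$, the right Kan extension $\widetilde G$ of $G$ along $j$ is $1$ on $\U$. So $L*G\cong j_!L*\widetilde G$ is the pushout of $N*\widetilde G\leftarrow N|_\U*1\to0$, which is $N*\widetilde G$ by Lemma~\ref{vanish}. Since $G\mapsto\widetilde G$ is continuous, $L$ is $\alpha$-flat.
\end{proof}

\begin{teo}\label{accessibility}
The following are equivalent:
\begin{enumerate}
\item \emph{(K2)} holds;
\item a $\V$-category is $\alpha$-accessible if and only if it is Cauchy complete and conically $\alpha$-accessible;
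\item every $\alpha$-accessible $\V$-category is conically $\alpha$-accessible.
\end{enumerate}
\end{teo}
\begin{proof}
$(1)\Rightarrow(2)$. The Cauchy weights form an essentially small family of conically $\alpha$-presentable objects in $\Flat_\alpha(\C)$, so the latter is conically $\alpha$-accessible by (K2). It is always Cauchy complete. Conversely, by Remark~\ref{saturation} a Cauchy complete and conically $\alpha$-accessible $\V$-category has $\alpha$-flat colimits, and homming out of its conically $\alpha$-presentable objects preserves them. So it is $\alpha$-accessible.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Let $M\in\P\C$ be $\alpha$-flat, and let $\B$ be a set of representatives for the $\alpha$-presentable presheaves on $\C$. Consider the poset $\{\bot,l,r,\top\}$ with $l$ and $r$ incomparable. Let $\E$ have objects $(Yc,\bot)$ for $c\in\C$, and $(P,p)$ for $P\in\B$ and $p\neq\bot$, with
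$$\E\big((P,p),(P',p')\big)=\begin{cases}[P,P']&\text{if }p\leq p',\\0&\text{otherwise.}\end{cases}$$
We call $p$ the \emph{level} of $(P,p)$. Level $\bot$ is a copy $j\colon\C\hookrightarrow\E$ of $\C$, and its complement is upper.

For $X\in\P\C$, let $X_p\in\P\E$ send $(P,p')$ to $[P,X]$ if $p'\leq p$, and to $0$ otherwise. Then $X_\bot=j_!X$, and $X\mapsto X_p$ preserves $\alpha$-filtered colimits. If $p\neq\bot$ and $X\in\B$ then $X_p$ is representable. So $X_l$, $X_r$ and $X_\top$ are $\alpha$-flat for \emph{every} $X\in\P\C$.

By (3), $j_!M$ is an $\alpha$-filtered colimit of objects which are conically $\alpha$-presentable in $\Flat_\alpha(\E)$. Hence any $f\colon P\to M$, with $P$ $\alpha$-presentable, factors through the restriction to $\C$ of a map $N\to j_!M$ out of such an object $N$. This map restricts to a map into $0$ on the levels $l,r,\top$. So Lemma~\ref{reflect} applies, and $f$ factors through the $\alpha$-flat weight $L$ which it provides. We claim that the canonical map
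\begin{equation}\label{pullback}
(\P\E)_0(N,X_\bot)\longrightarrow(\P\E)_0(N,X_l)\times_{(\P\E)_0(N,X_\top)}(\P\E)_0(N,X_r)
\end{equation}
is bijective.

Indeed, $X_\bot\to X_l$ is invertible away from level $l$, and $X_\bot\to X_r$ is invertible away from level $r$. So \eqref{pullback} is injective. Now let $(g,g')$ lie in the pullback. Then $g$ and $g'$ agree on level $\bot$, and they agree on level $\top$ by Lemma~\ref{vanish} applied to that level. We can therefore define $N\to X_\bot$ by using $g$ away from level $l$ and $g'$ away from level $r$. This is $\V$-natural because all homs between levels $l$ and $r$ are $0$. It is sent to $(g,g')$ because $g$ and $g'$ agree in $X_\top$.

Each of the three terms on the right of \eqref{pullback} preserves $\alpha$-filtered colimits in $X$, and hence so does $(\P\C)_0(L,X)$. Thus $L$ is $\alpha$-presentable, and so Cauchy by Lemma~\ref{nuclear}. Lemma~\ref{factor} now gives (K2).
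\end{proof}

\begin{cor}
The $\alpha$-accessible and the conically $\alpha$-accessible $\V$-categories coincide if and only if $\V$ satisfies \emph{(a$_\alpha$)} and \emph{(b$_\alpha$)}.
\end{cor}
\begin{proof}
We use Theorems~\ref{kelly} and~\ref{accessibility}. Under (K1), every $\V$-category with $\alpha$-filtered colimits is Cauchy complete, so the two notions coincide. Conversely, if they coincide then (K2) holds. Moreover the $\alpha$-filtered colimits of representables in $\P\C$ form a conically $\alpha$-accessible $\V$-category, which is then Cauchy complete and so contains all Cauchy weights. Now (K1) follows from Lemma~\ref{factor}.
\end{proof}

\section{The cartesian closed case}\label{sec:cart}

In this section $\V$ is cartesian closed, so that $0$ is strict and (b) is automatic. By Corollary~\ref{semicartesian}, (K1) is equivalent to (a). To decide (K2) we need the Cauchy weights on the domain of a telescope.

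A \emph{partition} is a family of subobjects $U_j\leq1$ with $U_j\times U_k\cong0$ for $j\neq k$ and $\sum_jU_j\cong1$. It gives an equivalence $\V_0\simeq\prod_j\V_0/U_j$, under which limits, colimits and exponentials are computed in each factor. In particular, any weight $\sum_jU_j\times Yc_j$ is Cauchy, since it is representable in each factor.

\begin{lema}\label{partition}
If $\T$ is the domain of a telescope, then every Cauchy weight $W$ on $\T$ has the form $\sum_tU_t\times Yt$ for a partition $(U_t)_{t\in\T}$.
\end{lema}
\begin{proof}
Put $V_t=[W,Yt]\times[Yt,W]$. Since $\theta_{W,W}$ is invertible, the composition maps $V_t\to[W,W]$ form a cover. For $t\neq t'$, the object $V_t\times V_{t'}$ maps to $\T(t,t')\times\T(t',t)\cong0$, and so is initial. Let $V_t\to U_t\to1$ be the (strong epi, mono) factorization. The $U_t$ are pairwise disjoint, so $\sum_tU_t$ is subterminal. It is also the case that $\sum_tU_t\to1$ is a strong epimorphism, because $[W,W]$ has a point. Thus $(U_t)$ is a partition.

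Working in one factor $\V_0/U_t$, we may assume that $U_t=1$ and that $V_t\to[W,W]$ is a regular epimorphism. We argue with generalized elements $\phi\in[W,Yt]$ and $w,w'\in[Yt,W]$. Since $\T(t,t)=1$, we have $(w\phi)w'=w$, independently of $w'$. So the composition map $[Yt,W]\times[W,W]\to[Yt,W]$ does not depend on its first variable. Evaluating at $1_W$ shows that $[Yt,W]$ is subterminal, and dually so is $[W,Yt]$. Therefore $V_t\cong U_t=1$, and so also $[W,W]\cong1$. The unique point of $V_t$ is then an isomorphism $W\cong Yt$.
\end{proof}

\begin{teo}\label{cartesian}
A cartesian closed $\V$ satisfies \emph{(K2)} if and only if, for every cover $(X_j\to A)_j$ and every point $x$ of $A$, there is a partition $(U_j)_j$ such that each $x|_{U_j}$ lifts to $X_j$.
\end{teo}
\begin{proof}
Assume the condition, and let $f\colon P\to M$ be nuclear. Applying the condition to the cover $([P,Yc]\times[Yc,M]\to\langle P,M\rangle)_c$ shows that $f$ factors through a weight $\sum_cU_c\times Yc$. So (K2) follows from Lemmas~\ref{nuclear} and~\ref{factor}.

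Conversely assume (K2), and take the constant datum with $(A_i,x_i)=(A,x)$, $X_{ij}=X_j$ and $X'_{ij}=1$. By Corollary~\ref{test} and Lemma~\ref{partition} it splits through some $\sum U_{kj}\times Yt_{kj}$. So the restriction of $x_{<\alpha}$ to $U_{kj}$ lifts to $A_{<k}\times X_j\times A_{>k}$. Project to the middle factor, and put $U_j=\sum_kU_{kj}$.
\end{proof}

\begin{teo}\label{topos}
Let $\V$ be a non-trivial Grothendieck topos.
\begin{enumerate}
\item \emph{(K1)} holds if and only if $1$ is connected and projective, that is, if and only if $\V$ is local.
\item \emph{(K2)} holds if and only if $1$ is projective.
\item If $1$ is connected or finitely presentable, then \emph{(K3)} holds if and only if $1$ is projective.
\end{enumerate}
\end{teo}
\begin{proof}
In a topos, covers are stable under pullback and coproducts are disjoint. So (1) and (2) restate Corollary~\ref{semicartesian} and Theorem~\ref{cartesian}. For (3), let $X\to1$ be an epimorphism with no section. Take the constant datum given by the cover $X\times1\to1$, so that $F$ is constant at $1$ and $\T(t_i,t_k)=X$ for $i<k$. We show that $F$ is not in the closure of the representables.

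Suppose first that $1$ is connected. By Lemma~\ref{partition} the representables are closed under absolute colimits. They are closed under filtered colimits because $\T_0$ is discrete. But $F$ is not representable, since $\T(t_{i+1},t_i)=0$ for all $i$.

Suppose now that $1$ is finitely presentable. The complemented $U\leq1$ over which $X$ has a section form a proper ideal; choose an ultrafilter $\mathfrak u$ of complemented subobjects which is disjoint from it. Let $\V'$ be the closed subtopos complementary to $\bigcup_{U\in\mathfrak u}\neg U$. Its reflector is given by $rZ=\colim_{U\in\mathfrak u}(Z\times U+\neg U)$, so that
$$\V'_0(1,rZ)\cong\colim_{U\in\mathfrak u}\V_0(U,Z).$$
Taking $Z$ to be $0$, $1+1$ and $X$, we see that $\V'$ is non-trivial and connected, and that $rX$ has no point. Since $r$ preserves colimits and finite products, change of base along $r$ preserves representables, weighted colimits and Cauchy weights. It also sends $F$ to the telescope of $rX\to1$. By the connected case, the presheaves on $\T$ which become representable over $\V'$ are closed under filtered and absolute colimits, and $F$ is not one of them.
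\end{proof}

\begin{ese}
Directed graphs and $G$-sets, for a non-trivial finite group $G$, fail (K3) for every $\alpha$. Sheaves on a Stone space with at least two points satisfy (K2) but not (K1).
\end{ese}

\section{Bases generated by dualizable objects}\label{sec:dual}

In this section we assume that $\V_0$ has finite direct sums, that $I$ is finitely presentable, and that every object is a regular quotient of a coproduct of dualizable objects. Dualizable objects are then finitely presentable, so $\V$ is locally finitely presentable as a closed category and $\alpha$ may be arbitrary. Cauchy weights are closed under finite direct sums and under copowers by dualizable objects. A \emph{dualizable cover} is a strong epimorphism $p\colon E\to I$ with $E$ dualizable.

\begin{lema}\label{local}
Let $P,N\in\P\C$.
\begin{enumerate}
\item If $E$ is dualizable and regular projective, then the map $E\otimes P\to N$ induced by any $E\to\langle P,N\rangle$ factors through a Cauchy weight.
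\item If $\V_0$ is abelian and $f\colon P\to N$ is nuclear, then there is a dualizable cover $p$ for which $p\otimes f\colon E\otimes P\to N$ factors through a Cauchy weight.
\end{enumerate}
\end{lema}
\begin{proof}
There is a composite of regular epimorphisms $\sum_lG_l\otimes G'_l\to\langle P,N\rangle$, induced by maps $G_l\to[P,Yc_l]$ and $G'_l\to[Yc_l,N]$ with dualizable domains. In (1), the given map lifts to this coproduct. In (2), pull the epimorphism back along a point of $\langle P,N\rangle$ representing $f$; as $I$ is finitely presentable, some dualizable cover factors through the pullback. In both cases $E$ lands in a finite subsum, and we obtain the factorization
$$E\otimes P\longrightarrow\bigoplus_lG_l\otimes G'_l\otimes P\longrightarrow\bigoplus_lG'_l\otimes Yc_l\longrightarrow N.\qedhere$$
\end{proof}

\subsection{When flat equals filtered plus absolute}

\begin{teo}\label{projective}
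Suppose that there is a dualizable cover $p\colon E\to I$ with $E$ regular projective. For every $\alpha$-flat $M$, the weight $N=E^*\otimes M$ is an $\alpha$-filtered colimit of Cauchy weights, and $M$ is an absolute colimit of $N$. In particular \emph{(K3)} holds.
\end{teo}
\begin{proof}
Let $P$ be $\alpha$-presentable. A map $P\to N$ corresponds to a map $E\to[P,M]\cong\langle P,M\rangle$. By Lemma~\ref{local}, the induced $E\otimes P\to M$ factors through a Cauchy weight $W$, and so $P\to N$ factors through $E^*\otimes W$. The first claim follows from Lemma~\ref{factor}.

For the second, consider the composition map
$$\mu\colon\Omega:=[M,N]\otimes_{[N,N]}[N,M]\longrightarrow[M,M].$$
The map $\mathrm{ev}\otimes1\colon E^*\otimes E\otimes[M,M]\to[M,M]$ factors through $\mu$, and $p$ factors through $\mathrm{ev}$. So $\mu$ is a strong epimorphism. It is also a monomorphism, by the classical argument from Morita theory. Namely, $\Omega$ is an $[M,M]$-bimodule in which $\mu(y)\cdot z=y\cdot\mu(z)$. If $\mu y=\mu y'$ then $y\cdot\mu(-)=y'\cdot\mu(-)$; cancelling the epimorphism $\mu$ and evaluating at $1_M$ gives $y=y'$. Thus $\mu$ is invertible.

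Let $j$ be the inclusion between the full subcategories $\{N\}\subseteq\{N,M\}$ of $\P\C$, and let $W$ be the weight $[j-,M]$. Invertibility of $\mu$ says that $j_!W$ is represented by $M$. Hence $M\cong W*N$, and $W$ is Cauchy by Proposition~\ref{facts}(4).
\end{proof}

\begin{obs}
Such a cover exists whenever the dualizable generators can be chosen regular projective: $I$ is the directed union of the images of finite sums of generators, and so equals one of them. The theorem therefore applies to all the bases of \cite[Section~6]{LT22}, including $\bo{DGAb}$. For these, the protofiltered colimits used there can be replaced by filtered and absolute ones.

If $I$ is itself regular projective we may take $E=I$, and (K2) follows. This recovers the case of locally dualizable bases \cite[Section~4]{LT22}, without using their condition (d).
\end{obs}

\subsection{The abelian case}

Assume from now on that $\V_0$ is also abelian. Then each $(\P\C)_0$ is a Grothendieck category, generated by the finitely presentable objects $G\otimes Yc$ with $G$ dualizable.

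\begin{lema}\label{kernels}
Let $W$ be a Cauchy weight.
\begin{enumerate}
\item For any epimorphism $N\to W$ there is a map $W'\to N$, with $W'$ Cauchy, whose composite to $W$ is an epimorphism.
\item If $0\to K\to W'\to W\to0$ is exact and $W'$ is Cauchy, then $K$ is Cauchy, and each functor $[-,N]$ takes the sequence to a short exact one.
\end{enumerate}
\end{lema}
\begin{proof}
Part (1) holds because $W$ is finitely generated. For (2), embed $N$ in an injective $N_0$, with cokernel $N_1$. The functor $[-,N_0]$ is exact, since $G\otimes-$ is exact for each dualizable $G$. As $[W,N_0]\to[W,N_1]$ is an epimorphism, the snake lemma shows that $[W',N]\to[K,N]$ is one too. So $[K,-]$ is the cokernel of a map between cocontinuous $\V$-functors, and hence is cocontinuous.
\end{proof}

The Cauchy weights on the unit $\V$-category are the dualizable objects. So a bounded exact complex of dualizable objects stays exact when it is dualized, or tensored with any object or presheaf.

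Let $p_i\colon E_i\to I$ be dualizable covers, with kernels $K_i$. Write $Q(p_1,\dots,p_n)$ for the complex
$$K_1\otimes\dots\otimes K_{n-1}\otimes E_n\longrightarrow\cdots\longrightarrow K_1\otimes E_2\longrightarrow E_1$$
in degrees $n-1,\dots,0$, augmented over $I$ by $p_1$. Adjoining the kernel $K_1\otimes\dots\otimes K_n$ on the left gives a resolution of $I$. We call its class the \emph{product}
$$[p_1]\cdots[p_n]\in\Ext^n(I,K_1\otimes\dots\otimes K_n).$$
It vanishes if and only if the augmentation has a section in the derived category $D(\V_0)$. An infinite sequence of covers gives a resolution $Q(p_1,p_2,\dots)\to I$.

Let $\Kos(p_1,\dots,p_n)$ be the tensor product of the complexes $E_i\to I$, with $I$ in degree $0$. Up to signs, it contains the cone of the augmentation of $Q(p_1,\dots,p_n)$ as a quasi-isomorphic subcomplex. So the product vanishes if and only if the inclusion $I\to\Kos(p_1,\dots,p_n)$ is zero in $D(\V_0)$. In particular, a vanishing product stays zero when further factors are inserted.

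\begin{lema}\label{resolve}
For every quasi-isomorphism of complexes $Z\to I$, there are dualizable covers $p_1,p_2,\dots$ and a chain map $Q(p_1,p_2,\dots)\to Z$ over $I$.
\end{lema}
\begin{proof}
After truncating, we may assume that $\cdots\to Z_1\to Z_0\to I\to0$ is exact. Suppose that the map is constructed in degrees below $n$. Then $K=K_1\otimes\dots\otimes K_n$ maps into the image of $Z_n$, and pulling back gives an epimorphism $N\to K$. Pull $K^*\otimes N\to K^*\otimes K$ back along the unit of the duality, and choose a dualizable cover $p_{n+1}$ which factors through the result. Transposing gives the required map $K\otimes E_{n+1}\to N\to Z_n$.
\end{proof}

The following is the main step. It assembles maps which factor through Cauchy weights after passing to a cover into one which does so outright.

\begin{lema}\label{assemble}
Let $f_i\colon P_{i-1}\to P_i$ be maps in $\P\C$ and $p_i$ dualizable covers, for $1\leq i\leq n$. If each $p_i\otimes f_i$ factors through a Cauchy weight and $[p_1]\cdots[p_n]=0$, then $f_n\cdots f_1$ factors through a Cauchy weight.
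\end{lema}
\begin{proof}
Transposing, we can write $p_i^*\otimes f_i$ as a composite
$$P_{i-1}\xrightarrow{\ a_i\ }W_i\xrightarrow{\ b_i\ }E_i^*\otimes P_i$$
with $W_i$ Cauchy. Let $r_i\colon E_i^*\to K_i^*$ be the cokernel of $p_i^*$, and put $L_i=K_1^*\otimes\dots\otimes K_i^*$. Define $U^{-1}=P_0$ and $U^i=L_i\otimes W_{i+1}$ for $0\leq i<n$, all other terms being $0$. The first differential is $a_1$, and the others are
$$L_i\otimes W_{i+1}\xrightarrow{\ b\ }L_i\otimes E_{i+1}^*\otimes P_{i+1}\xrightarrow{\ r\ }L_{i+1}\otimes P_{i+1}\xrightarrow{\ a\ }L_{i+1}\otimes W_{i+2}.$$
This is a cochain complex because $r_ip_i^*=0$. Put $Q=Q(p_1,\dots,p_n)$. The maps $b_{i+1}$, followed by $P_{i+1}\to P_n$, give a chain map from $U$ to the complex $P_n\to Q^*\otimes P_n$. In degree $-1$ it is $f_n\cdots f_1$.

The augmentation of $Q$ has a section in $D(\V_0)$, so there is a chain map $Z'\to Q$ whose composite to $I$ is a quasi-isomorphism. By Lemma~\ref{resolve} we may take $Z'=Q(p'_1,p'_2,\dots)$. Since $Q$ vanishes in degrees $\geq n$, the map factors through the truncation $R$ of $Z'$ at its $n$th syzygy. This $R$ is a bounded resolution of $I$ by dualizable objects. So the complex $Z=(P_n\to R^*\otimes P_n)$, which starts in degree $-1$, is exact. By composition we obtain a chain map $\psi\colon U\to Z$ with $\psi^{-1}=f_n\cdots f_1$.

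By descending induction on $i\geq0$, we now construct Cauchy weights $N^i$ and maps
$$U^{i-1}\xrightarrow{\ u_i\ }N^i\xrightarrow{\ v_i\ }\ker(d\colon Z^i\to Z^{i+1})\qquad\text{with}\quad u_id=0,\quad v_iu_i=d\psi^{i-1}.$$
For $i>n$ take $N^i=0$. Given $N^{i+1}$, exactness of $Z$ and Lemma~\ref{kernels}(1) provide a Cauchy $N'$, an epimorphism $e\colon N'\to N^{i+1}$, and a map $w\colon N'\to Z^i$ with $dw=v_{i+1}e$. Let $N^i$ be the kernel of $(u_{i+1},e)\colon U^i\oplus N'\to N^{i+1}$; it is Cauchy by Lemma~\ref{kernels}(2). Let $u_i$ have components $d$ and $0$, and let $v_i$ be the restriction of $(\psi^i,w)$. The latter lands in $\ker d$ because $d(\psi^i,w)=v_{i+1}(u_{i+1},e)$, and the two required equations are immediate.

For $i=0$ the kernel of $d$ is $P_n$, and we have factored $f_n\cdots f_1$ through $N^0$.
\end{proof}

\begin{teo}\label{abelian}
Let $\V_0$ be abelian and generated by dualizable objects, with $I$ finitely presentable. The following are equivalent:
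\begin{enumerate}
\item \emph{(K2)} holds;
\item every sequence $(p_i)_{i<\alpha}$ of dualizable covers has a finite subsequence whose product vanishes.
\end{enumerate}
If $\alpha=\aleph_0$, they are further equivalent to:
\begin{enumerate}
\item[(3)] $I$ is a compact object of $D(\V_0)$.
\end{enumerate}
\end{teo}
\begin{proof}
$(2)\Rightarrow(1)$. Let $(P_i)$ be a nuclear chain, and choose a cover $p_i$ for each $P_i\to P_{i+1}$ by Lemma~\ref{local}(2). Choose $i_1<\dots<i_n$ with vanishing product. Lemma~\ref{assemble}, applied to $P_{i_1}\to\dots\to P_{i_n}\to P_{i_n+1}$, shows that $P_0\to\colim_iP_i$ factors through a Cauchy weight. Now use Lemmas~\ref{nuclear} and~\ref{factor}.

$(1)\Rightarrow(2)$. Take the datum with $A_i=I$, covered by $p_i\colon E_i\otimes I\to I$. Then $F$ is constant at $I$, while $H(t_k)=E_k$ and $\T(t_i,t_k)=E_k$ for $i<k$. By Corollary~\ref{test} there is a map $W\to F$, with $W$ Cauchy, for which $W*H\to F*H\cong I$ has a section.

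Now $W$ is the cokernel of a map between finite sums of objects $G\otimes Yt$. So it is the left Kan extension of its restriction to a finite full subcategory $\S\subseteq\T$. This restriction is Cauchy by Proposition~\ref{facts}(4), and $W*H\cong W|_\S*H|_\S$.

For $N\in\P\S$ consider the normalized bar complex $B(N)$, augmented over $N*H|_\S$. Its terms are
$$B_m(N)=\bigoplus_{i_0<\dots<i_m}E_{i_0}\otimes\dots\otimes E_{i_m}\otimes N(t_{i_m}),$$
with the indices running over those of $\S$. The augmented complex is contractible when $N$ is representable. Since $B(N)\cong N*B(Y-)$, it is exact whenever $N*-$ is exact, and in particular for $N=W|_\S$. For $N=F|_\S$ the augmented complex is, up to a shift and signs, the complex $\Kos$ of those $p_i$ with $t_i\in\S$. The composite
$$I\longrightarrow W*H\simeq B(W|_\S)\longrightarrow B(F|_\S)$$
in $D(\V_0)$ is a section of its augmentation. So $I\to\Kos$ is zero, and the product of these $p_i$ vanishes.

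$(3)\Rightarrow(2)$. In $D(\V_0)$, the object $I\simeq Q(p_1,p_2,\dots)$ is the homotopy colimit of the $Q(p_1,\dots,p_n)$. If $I$ is compact, its identity factors through one of them.

$(2)\Rightarrow(3)$, for $\alpha=\aleph_0$. By Lemma~\ref{resolve}, any morphism $I\to\bigoplus_\lambda X_\lambda$ in $D(\V_0)$ is represented by a chain map out of some $Q(p_1,p_2,\dots)$. By (2) the morphism factors through the restriction of this chain map to some $Q(p_1,\dots,p_n)$. The latter is a bounded complex of finitely presentable objects, and so lands in a finite subsum.
\end{proof}

\begin{es}
If $\Ext^n(I,-)=0$ for large $n$, then (K2) holds for every $\alpha$. This applies to quasi-coherent sheaves on a quasi-projective scheme over a field. Taking $\C$ to be the unit $\V$-category, every flat quasi-coherent sheaf on such a scheme is a filtered colimit of vector bundles of finite rank. This special case can also be obtained from \cite{Bak16} by dimension shifting; for an earlier result of the same kind see \cite{CB94}.
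\end{es}

\subsection{DG-categories}

\begin{cor}\label{dimension}
Suppose in addition that $I$ has a dualizable cover $p\colon E\to I$ with $E$ projective. Then \emph{(K3)} holds, while \emph{(K2)} holds if and only if $I$ has finite projective dimension.
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{projective}. For the second, $G\otimes E$ is projective for each dualizable $G$, so $Q(p,p,\dots)$ is a projective resolution of $I$. Hence $[p]^n=0$ only if $\Ext^n(I,-)=0$. Now apply Theorem~\ref{abelian}.
\end{proof}

\begin{teo}
Let $\V=\bo{DGAb}$ and let $\alpha$ be any regular cardinal.
\begin{enumerate}
\item A DG-category has $\alpha$-flat colimits if and only if it is Cauchy complete and has $\alpha$-filtered colimits. A DG-functor out of it preserves $\alpha$-flat colimits if and only if it preserves $\alpha$-filtered ones.
\item Every Cauchy complete and conically $\alpha$-accessible DG-category is $\alpha$-accessible.
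\item There is an $\alpha$-accessible DG-category which is not conically $\alpha$-accessible.
\end{enumerate}
\end{teo}
\begin{proof}
The shifts of the complex $1\colon\mathbb Z\to\mathbb Z$ are dualizable projective generators, so (K3) holds. This gives (1) and (2) by Remark~\ref{saturation}. Projective objects of $\bo{DGAb}$ are acyclic, and hence so are all objects of finite projective dimension. The unit is not acyclic, so (K2) fails by Corollary~\ref{dimension}. Thus (3) follows from Theorem~\ref{accessibility}.
\end{proof}

By \cite{LT23}, an $\alpha$-accessible $\V$-category is always conically $\alpha^+$-accessible. Part (3) shows that, for every $\alpha$, this increase in the index cannot be avoided.

\end{document}
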